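\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\oL}{\overline{L}}
\newcommand{\ol}{\overline{\lambda}_0}
\newcommand{\opsi}{\overline{\psi}}
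\newcommand{\ophi}{\overline{\phi}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\oom}{\overline{\omega}}
\newcommand{\He}{\mathrm{He}}

\title{Quasi-stationary distribution for the Langevin process in cylindrical domains:
sharp rate and first-order correction in the overdamped limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Langevin process with friction $\gamma$ and a smooth, possibly non-conservative force, killed when its position leaves a bounded $\cC^2$ domain of $\R^d$. Ramil proved that its quasi-stationary distribution (QSD) converges weakly when $\gamma\to\infty$, and left open the speed of convergence. Under the same hypotheses, we show that the convergence holds in total variation at the exact rate $1/\gamma$. We identify the first-order corrections to the QSD and to the rescaled exit rate, with remainders $O(\gamma^{-2+\eta})$ for every $\eta>0$. The key step is that the normal velocity at the exit time has a universal limit law, whose mean is $-\zeta(1/2)$ in thermal units.
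\end{abstract}

\noindent\textbf{Keywords:} Langevin process; overdamped limit; quasi-stationary distribution; boundary layer; extrapolation length.

\section{Introduction}

A standard model for the positions and velocities of a molecular system at inverse temperature $\beta>0$ is the Langevin dynamics in $\R^d\times\R^d$,
\begin{equation}\label{eq:L}
\left\{\begin{aligned}
&\mathrm{d}q_t=p_t\dd t,\\
&\mathrm{d}p_t=F(q_t)\dd t-\gamma p_t\dd t+\sqrt{2\gamma\beta^{-1}}\dd B_t .
\end{aligned}\right.
\end{equation}
Here $F$ is the force, $\gamma>0$ is the friction and $B$ is a Brownian motion. For large $\gamma$, the process $(q_{\gamma t})_{t\ge0}$ is approximated by the overdamped Langevin dynamics
\begin{equation}\label{eq:OL}
\mathrm{d}\overline q_t=F(\overline q_t)\dd t+\sqrt{2\beta^{-1}}\dd B_t,
\end{equation}
and the law of the velocity by the Maxwellian $M(p)=(2\pi\beta^{-1})^{-d/2}\e^{-\beta|p|^2/2}$.

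When the position stays for a long time in a metastable set $\cO\subset\R^d$, the system is described by its quasi-stationary distribution (QSD) $\mu^{(\gamma)}$ on $D:=\cO\times\R^d$, and it leaves $D$ at a constant rate $\lambda_0^{(\gamma)}$. Existence and uniqueness of the QSD are proved by Leli\`evre, Ramil and Reygner in~\cite{LRR2}. Ramil~\cite{Ram} then showed that, when $\gamma\to\infty$,
\begin{equation}\label{eq:Ramil}
\mu^{(\gamma)}\longrightarrow\mu^{(\infty)}:=\omu(\mathrm{d}q)M(p)\dd p\quad\text{weakly},\qquad \gamma\lambda_0^{(\gamma)}\longrightarrow\ol,
\end{equation}
where $\omu$ and $\ol$ are the QSD and the exit rate of~\eqref{eq:OL} in $\cO$. The proof is by compactness, and the speed of convergence is stated as an open problem in~\cite[Section 3.2]{Ram}. Rates are available when there is no killing. Monmarch\'e and Ramil~\cite{MR} obtain the Wasserstein bound $O(\sqrt{\log\gamma}/\gamma)$ for the stationary distribution on the torus. Zhu~\cite{Zhu} obtains the $\mathrm{L}^2$ bound $O(\gamma^{-1/2})$ for the evolution in a domain with a conservative force and mass-preserving boundary conditions. We know of no earlier rate for the QSD.

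Killing creates a boundary layer of width $1/\gamma$, which contributes to the leading error. For a flat wall this layer is a classical object. Its elementary solutions go back to Pagani~\cite{Pag}, and their half-range completeness to Beals and Protopopescu~\cite{BP}. Marshall and Watson~\cite{MW} computed the associated extrapolation length
\[
\ell:=-\zeta(1/2)=1.4603\ldots,
\]
where $\zeta$ is the Riemann zeta function. Matched asymptotic expansions~\cite{HDL,Klo} then predict that inertia acts as an outward shift of the absorbing wall by $\ell/(\gamma\sqrt\beta)$. The analogous correction in neutron transport is studied by Bardos, Santos and Sentis~\cite{BSS}.

In this article we prove this prediction for the QSD, in any dimension and under the hypotheses of~\cite{Ram}. More precisely, writing $\psi^{(\gamma)}$ and $\opsi$ for the densities of $\mu^{(\gamma)}$ and $\omu$, we show that for every $\eta>0$,
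\begin{align*}
\psi^{(\gamma)}&=M\Big[\opsi+\frac1\gamma\big(\psi_1+p\cdot(\beta F\opsi-\nabla\opsi)\big)\Big]+O(\gamma^{-2+\eta})\quad\text{in }\mathrm{L}^1(D),\\
\gamma\lambda_0^{(\gamma)}&=\ol+\frac{\lambda_1}{\gamma}+O(\gamma^{-2+\eta}),
\end{align*}
where $\lambda_1<0$ is explicit and $\psi_1\neq0$ solves an elliptic problem in $\cO$. In particular, both convergences in~\eqref{eq:Ramil} take place at the exact rate $1/\gamma$, the first one in total variation. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

Sections~\ref{sec:OL} and~\ref{sec:Lang} collect the known facts that we use about the two processes. The new results are in Section~\ref{sec:new}. The following hypothesis is in force throughout.

\begin{hypothesis}\label{hyp}
$F\in\cC^\infty(\R^d,\R^d)$, and $\cO\subset\R^d$ is open, bounded, connected and of class $\cC^2$.
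\end{hypothesis}

We denote by $n$ the outward unit normal and by $\sigma$ the surface measure on $\partial\cO$. The norm $\|\cdot\|_{TV}$ is normalized so that it equals the $\mathrm{L}^1$ norm on densities.

\subsection{Quasi-stationary distribution for the overdamped Langevin process}\label{sec:OL}

\begin{definition}[QSD]
Let $X$ be a Markov process and $\tau$ its first exit time from an open set. A probability measure $\mu$ on this set is a QSD if $\mathbb{P}_\mu(X_t\in\cdot\,,\tau>t)=\mathbb{P}_\mu(\tau>t)\,\mu$ for all $t\ge0$. In that case $\mathbb{P}_\mu(\tau>t)=\e^{-\lambda t}$ for some $\lambda$, called the exit rate.
\end{definition}

Let $\oL=\beta^{-1}\Delta+F\cdot\nabla$ and let $\oL^*$ be its formal adjoint. The next statement gathers standard consequences of the Krein--Rutman theorem, Hopf's lemma, the $W^{2,r}$ theory~\cite[Theorem 9.15 and Lemma 9.17]{GT} and the Fredholm alternative. For the link with the QSD, see~\cite[Section 2.1]{LRR2}.

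\begin{theorem}[QSD of the overdamped Langevin process]\label{thm:OL}
The operators $-\oL$ and $-\oL^*$ have the same principal Dirichlet eigenvalue $\ol>0$ in $\cO$. Their eigenspaces are spanned by positive functions $\ophi$ and $\opsi$ respectively, which we normalize by $\int_\cO\opsi=\int_\cO\ophi\,\opsi=1$. Furthermore:
\begin{enumerate}
\item $\omu=\opsi\dd q$ is the unique QSD of~\eqref{eq:OL} in $\cO$, and its exit rate is $\ol$;
\item $\ophi,\opsi\in W^{2,r}(\cO)$ for all $r<\infty$, and $\partial_n\ophi<0$, $\partial_n\opsi<0$ on $\partial\cO$;
\item for $d<r<\infty$ and $g\in\mathrm{L}^\infty(\cO)$, there exists $u_g\in W^{2,r}(\cO)$, vanishing on $\partial\cO$, such that
\begin{equation}\label{eq:poisson}
(\oL+\ol)u_g=g-\omu(g),\qquad\|u_g\|_{W^{2,r}}\le C_r\|g\|_\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Starting from $\omu$, the exit point has the law $\oom:=-(\beta\ol)^{-1}\partial_n\opsi\,\sigma$, and Green's formula reads
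\begin{equation}\label{eq:greenOL}
\int_\cO\opsi\,(\oL+\ol)u=\ol\,\oom(u),\qquad u\in W^{2,r}(\cO).
\end{equation}

\subsection{Quasi-stationary distribution for the Langevin process}\label{sec:Lang}

Let $\mathcal{L}=p\cdot\nabla_q+(F-\gamma p)\cdot\nabla_p+\gamma\beta^{-1}\Delta_p$ be the generator of~\eqref{eq:L}, and let $\tau$ be the exit time from $D$.

\begin{theorem}[QSD of the Langevin process]\label{thm:Lang}
The process~\eqref{eq:L} has a unique QSD $\mu^{(\gamma)}=\psi^{(\gamma)}\dd q\dd p$ on $D$, with exit rate $\lambda_0^{(\gamma)}>0$. Furthermore:
\begin{enumerate}
\item $\psi^{(\gamma)}$ is smooth in $D$, continuous and bounded on $\overline D$, and satisfies $\mathcal{L}^*\psi^{(\gamma)}=-\lambda_0^{(\gamma)}\psi^{(\gamma)}$. It vanishes at the points of $\partial D$ where $p\cdot n(q)\le0$.
\item Starting from $\mu^{(\gamma)}$, the law of $(q_\tau,p_\tau)$ is $(\lambda_0^{(\gamma)})^{-1}\,p\cdot n(q)\,\psi^{(\gamma)}(q,p)\,\sigma(\mathrm{d}q)\dd p$.
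\item For $a\in(0,1)$, let $\widehat{\mathrm{p}}^{(a)}_t$ be the transition density of~\eqref{eq:L} with $F=0$ and with $a\beta$ in place of $\beta$. At time $t=\gamma$, the transition density of the killed process satisfies $\mathrm{p}^D_\gamma\le C_a\widehat{\mathrm{p}}^{(a)}_\gamma$, with $C_a$ independent of $\gamma$.
\item The convergences~\eqref{eq:Ramil} hold.
\end{enumerate}
\end{theorem}

Items 1 and 2 are in~\cite[Section 2.3]{LRR2}. Item 3 is~\cite[Theorem 2.19]{LRR1}, whose prefactor depends on $(t,\gamma)$ only through $t/\gamma$, as observed in~\cite[Section 3.3.2]{Ram}. Item 4 is the main theorem of~\cite{Ram}.

\subsection{Main result: First-order expansion of the quasi-stationary distribution}\label{sec:new}

Let $m$ be the standard Gaussian density on $\R$, and let $\cH:=\mathrm{L}^2((0,\infty),v\,m(v)\dd v)$. Our first theorem describes how the process exits, and is the key to the expansion.

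\begin{theorem}[Overdamped limit of the exit law]\label{thm:exit}
There exists a probability measure $\kappa$ on $(0,\infty)$, independent of $d,\cO,F,\beta$ and with mean $\ell=-\zeta(1/2)$, for which the following holds under Hypothesis~\ref{hyp}. For every $\alpha\in(1/2,1)$ there is $C>0$ such that, for all large $\gamma$, all $g\in\cC^\alpha(\partial\cO)$ and all $w\in\cH$,
\begin{equation}\label{eq:exit}
\Big|\E_{\mu^{(\gamma)}}\Big[g(q_\tau)\,w\big(\sqrt\beta\,p_\tau\cdot n(q_\tau)\big)\Big]-\oom(g)\,\kappa(w)\Big|\le C\gamma^{1-2\alpha}\|g\|_{\cC^\alpha}\|w\|_\cH .
\end{equation}
Moreover, the law of $\sqrt\beta\,p_\tau\cdot n(q_\tau)$ is within $O(1/\gamma)$ of $\kappa$ in total variation.
\end{theorem}

We now define the first-order terms. Set
\begin{equation}\label{eq:lambda1}
\lambda_1:=-\frac{\ell}{\beta^{3/2}}\int_{\partial\cO}\partial_n\ophi\;\partial_n\opsi\dd\sigma<0,
\end{equation}
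and let $\psi_1\in H^1(\cO)$ be the weak solution of
\begin{equation}\label{eq:psi1}
(\oL^*+\ol)\psi_1=-\lambda_1\opsi\ \text{ in }\cO,\qquad\psi_1=-\frac{\ell}{\sqrt\beta}\,\partial_n\opsi\ \text{ on }\partial\cO,\qquad\int_\cO\psi_1=0 .
\end{equation}
This problem has exactly one solution. Indeed, $n$ has a $\cC^1$ extension to $\overline\cO$, so the boundary datum is the trace of an $H^1$ function. The Fredholm condition, obtained by testing against $\ophi$, is~\eqref{eq:lambda1}. The last condition in~\eqref{eq:psi1} fixes the free multiple of $\opsi$.

\begin{theorem}[First-order expansion of the QSD]\label{thm:main}
Let Hypothesis~\ref{hyp} hold, and set
\[
\Psi_1(q,p):=\Big[\psi_1(q)+p\cdot\big(\beta F(q)\opsi(q)-\nabla\opsi(q)\big)\Big]M(p).
\]
For every $\eta>0$ there is $C>0$ such that, for all large $\gamma$,
\[
\Big\|\psi^{(\gamma)}-\opsi M-\frac{\Psi_1}{\gamma}\Big\|_{\mathrm{L}^1(D)}+\Big|\gamma\lambda_0^{(\gamma)}-\ol-\frac{\lambda_1}{\gamma}\Big|\le\frac{C}{\gamma^{2-\eta}} .
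\]
\end{theorem}

The trace of $\psi_1$ is positive, so $\psi_1\ne0$. Since $\int\Psi_1\dd p=\psi_1$, we obtain the following answer to the question of~\cite{Ram}.

\begin{corollary}[Sharp rate]
Let $\mu^{(\gamma)}_\cO$ be the position marginal of $\mu^{(\gamma)}$. When $\gamma\to\infty$,
\[
\gamma\|\mu^{(\gamma)}-\mu^{(\infty)}\|_{TV}\to\|\Psi_1\|_{\mathrm{L}^1(D)},\qquad
\gamma\|\mu^{(\gamma)}_\cO-\omu\|_{TV}\to\|\psi_1\|_{\mathrm{L}^1(\cO)},\qquad
\E_{\mu^{(\gamma)}}[\tau]-\frac{\gamma}{\ol}\to\frac{|\lambda_1|}{\ol^{\,2}},
\]
and the three limits are positive.
\end{corollary}

\begin{remark}
The rate $1/\gamma$ cannot be improved by using smooth observables, since $\int_\cO f\psi_1\ne0$ for some $f\in\cC_c^\infty(\cO)$. We do not claim that the loss $\eta$ in the remainder is necessary. Formula~\eqref{eq:lambda1} is Hadamard's formula for an outward displacement of $\partial\cO$ at speed $\ell/\sqrt\beta$. For instance, if $F=0$, $\beta=1$ and $\cO=(0,1)$, then $\gamma\lambda_0^{(\gamma)}=\pi^2(1+2\ell/\gamma)^{-2}+O(\gamma^{-2+\eta})$.
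\end{remark}

Sections~\ref{sec:pfexit} and~\ref{sec:pfmain} contain the proofs of Theorems~\ref{thm:exit} and~\ref{thm:main} respectively.

\section{Proofs}\label{sec:proofs}

The change of variables $(q,p)\mapsto\sqrt\beta(q,p)$ reduces both theorems to the case $\beta=1$, which we now assume. The killed processes only involve $F|_{\overline\cO}$, so we also assume that $F$ has compact support. We write
\[
\eps=1/\gamma,\qquad\mu=\mu^{(\gamma)},\qquad\psi=\psi^{(\gamma)},\qquad\Lambda=\gamma\lambda_0^{(\gamma)},
\]
so that $\Lambda\to\ol$. After time is accelerated by the factor $\gamma$, the generator is
\[
L=\eps^{-2}\mathcal{R}+\eps^{-1}(p\cdot\nabla_q+F\cdot\nabla_p),\qquad\mathcal{R}:=\Delta_p-p\cdot\nabla_p .
\]
Throughout, $\eps$ is small enough and constants do not depend on $\eps$. We fix $\alpha\in(1/2,1)$ and $r=d/(1-\alpha)$, so that $W^{2,r}\subset\cC^{1+\alpha}$.

The distance $\delta(q)$ to $\partial\cO$ is $\cC^2$ on a strip $\{q\in\overline\cO:\delta\le\delta_*\}$ with $\delta_*\le1$, see~\cite[Lemma 14.16]{GT}. On this strip we set $n=-\nabla\delta$ and $v=p\cdot n(q)$.

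\subsection{Proof of Theorem~\ref{thm:exit}}\label{sec:pfexit}

The scheme is to test the equation of $\psi$ against two families of functions. Exact solutions of the flat boundary layer equation determine the exit velocity. Functions of $q+\eps p$ determine the exit position. All errors are controlled by the following estimate, whose proof is postponed to Section~\ref{sec:tech}.

\begin{proposition}[Uniform bound on $\psi$]\label{prop:bound}
On $\overline D$, we have $\psi(q,p)\le C(\delta(q)+\eps)\,\e^{-3|p|^2/8}$.
\end{proposition}

Let $\Pi:=\eps^{-1}v\,\psi\,\sigma(\mathrm{d}q)\dd p$. By Theorem~\ref{thm:Lang}, $\Pi/\Lambda$ is the law of $(q_\tau,p_\tau)$. By Proposition~\ref{prop:bound}, the density of $\Pi$ is at most $Cv_+\e^{-3|p|^2/8}$. Hence all moments of $\mu$ and $\Pi$ are bounded, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:flux}
|\Pi(g(q)w(v))|\le C\|g\|_\infty\|w\|_\cH .
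\end{equation}
Moreover, if $f,\nabla_qf,\nabla_pf,\nabla_p^2f$ are continuous on $\overline D$ and grow at most exponentially in $|p|$, then
\begin{equation}\label{eq:green}
\mu\big((L+\Lambda)f\big)=\Pi(f).
\end{equation}
For $f$ with compact support in $p$, this follows by integrating by parts on $\{\delta>\rho\}\times\R^d$ and letting $\rho\to0$; only the continuity of $\psi$ is needed at the boundary. The general case follows by truncation in $p$ and Proposition~\ref{prop:bound}.

We shall also use that a $\cC^\alpha$ function $g$ on $\partial\cO$ or $\overline\cO$ can be extended to $\R^d$ and mollified at scale $\eps$ into a smooth function $g_\eps$ with
\begin{equation}\label{eq:moll}
\|g-g_\eps\|_\infty\le C\eps^\alpha\|g\|_{\cC^\alpha},\qquad\|g_\eps\|_{\cC^s}\le C\eps^{\alpha-s}\|g\|_{\cC^\alpha}\quad(1\le s\le2).
\end{equation}

Let $\He_k$ be the monic Hermite polynomials for the weight $m$. Pagani's functions
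\begin{equation}\label{eq:ek}
f_k(v):=\e^{\sqrt k\,v}\,\He_k(v-2\sqrt k),\quad k\ge1,\qquad\text{satisfy}\qquad f_k''-vf_k'+\sqrt k\,vf_k=0 .
\end{equation}
Let $\cH_0$ be the closed subspace of $\cH$ spanned by their restrictions to $(0,\infty)$.

\begin{proposition}[Half-range decomposition]\label{prop:half}
We have $\cH=\cH_0+\R1$, and the function $v\mapsto v-\ell$ belongs to $\cH_0$.
\end{proposition}

This is a Hilbert space form of the results of~\cite{BP} and~\cite{MW}. Since we need this precise form, a complete proof is given in Section~\ref{sec:tech}. The next lemma carries it over to the curved boundary. It requires no regularity of the boundary layer at grazing velocities.

\begin{lemma}[Boundary layer]\label{lem:layer}
For all $g\in\cC^1(\overline\cO)$ and $w\in\cH_0$,
\[
|\Pi(g(q)w(v))|\le C\eps\|g\|_{\cC^1}\|w\|_\cH .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:flux}, we may assume that $w=\sum_kc_kf_k$ is a finite sum. For $z\ge0$ and $v\in\R$, let $W(z,v)=\sum_kc_k\e^{-\sqrt k\,z}f_k(v)$. Then $\partial_v^2W-v\partial_vW-v\partial_zW=0$.

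\smallskip\noindent\textbf{Step 1:} We show that
\begin{equation}\label{eq:energy}
\int_0^\infty\e^z\int_\R\big(W^2+(\partial_vW)^2\big)m\dd v\dd z\le C\|w\|_\cH^2 .
\end{equation}
By~\eqref{eq:ek}, $\int_\R f_k'f'm=\sqrt k\int_\R vf_kfm$ for $f\in\{1,v,f_1,f_2,\dots\}$. By symmetry, both sides vanish when $f=f_j$ with $j\ne k$. Also $N_k:=\int_\R vf_k^2m=k^{-1/2}\int_\R(f_k')^2m>0$. Therefore
\[
\int_0^\infty\e^z\int_\R(\partial_vW)^2m\dd v\dd z=\sum_k\frac{\sqrt k}{2\sqrt k-1}c_k^2N_k\le\sum_kc_k^2N_k=\int_\R vW(0,v)^2m\dd v\le\|w\|_\cH^2 .
\]
The choice $f=1$ gives $\int_\R vf_km=0$. The choice $f=v$ then gives $\sqrt k\int_\R v^2f_km=\int_\R f_k'm=\int_\R vf_km=0$. Thus the mean $\overline W(z)=\int_\R Wm\dd v$ equals $-\int_\R v^2(W-\overline W)m\dd v$. The Cauchy--Schwarz and Gaussian Poincar\'e inequalities now yield $\int_\R W^2m\le4\int_\R(\partial_vW)^2m$ for every $z$, and~\eqref{eq:energy} follows.

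\smallskip\noindent\textbf{Step 2:} After multiplying $g$ by a fixed cutoff, we may assume that it is supported in $\{\delta<\delta_*\}$. Let $f(q,p)=g(q)W(\delta(q)/\eps,v)$. Since $p\cdot\nabla\delta=-v$, the terms of order $\eps^{-2}$ in $Lf$ cancel, and
\[
Lf=\eps^{-1}\Big[(p\cdot\nabla g)W+g\,\big(p\cdot(\nabla n)p+F\cdot n\big)\partial_vW\Big].
\]
We insert this in~\eqref{eq:green} and use Proposition~\ref{prop:bound}. We integrate out the tangential variables and set $z=\delta/\eps$. The bound on $\psi$ and the Jacobian each contribute a factor $\eps$, so that
\[
|\Pi(gw)|\le C\eps\|g\|_{\cC^1}\int_0^\infty(1+z)\int_\R\big(|W|+|\partial_vW|\big)\e^{-v^2/3}\dd v\dd z .
\]
As $\e^{-2v^2/3}/m(v)$ is integrable, the Cauchy--Schwarz inequality and~\eqref{eq:energy} conclude the proof.
\end{proof}

We turn to the classical variable $y=q+\eps p$, which also underlies~\cite[Section 3.1]{Ram}. We extend $\psi,\opsi,\psi_1$ by zero. The density of $y$ under $\mu$ is $\nu(y)=\int\psi(y-\eps p,p)\dd p$.

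If $y\notin\cO$ and $y-\eps p\in\cO$, then both $\delta(y-\eps p)$ and $\mathrm{dist}(y,\cO)$ are at most $\eps|p|$. Proposition~\ref{prop:bound} thus gives $\nu(y)\le C\eps\,\e^{-\mathrm{dist}(y,\cO)/\eps}$ outside $\cO$, whence
\begin{equation}\label{eq:outside}
\|\nu\|_{\mathrm{L}^s(\R^d\setminus\cO)}\le C\eps^{1+1/s},\qquad1\le s<\infty .
\end{equation}

\begin{lemma}[Interior equation]\label{lem:int}
For all $u\in W^{2,r}(\cO)$,
\[
\Big|\int_\cO\nu\,(\oL+\Lambda)u-\Pi\big(u(q)+\eps p\cdot\nabla u(q)\big)\Big|\le C\eps^{1+\alpha}\|u\|_{W^{2,r}} .
\]
\end{lemma}

\begin{proof}
For a $\cC^1$ vector field $G(q)$, we have $L(p\cdot G)=-\eps^{-2}p\cdot G+\eps^{-1}(p\cdot(\nabla G)p+F\cdot G)$. So~\eqref{eq:green} gives $|\mu(p\cdot G)|\le C\eps\|G\|_{\cC^1}$. By~\eqref{eq:moll}, for every $G\in\cC^\alpha$,
\begin{equation}\label{eq:current}
|\mu(p\cdot G)|\le C\eps^\alpha\|G\|_{\cC^\alpha}.
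\end{equation}

By extension and density, we may assume that $u\in\cC_c^\infty(\R^d)$ and $\|u\|_{W^{2,r}(\R^d)}\le1$. For $f(q,p)=u(y)$, a direct computation gives
\[
Lf=(\oL u)(y)+(F(q)-F(y))\cdot\nabla u(y).
\]
The last term equals $-\eps p\cdot G(q)+O(\eps^{1+\alpha}(1+|p|^2))$, where $G_i=\partial_iF\cdot\nabla u$ is bounded in $\cC^\alpha$. By~\eqref{eq:current}, its integral against $\mu$ is $O(\eps^{1+\alpha})$. Hence~\eqref{eq:green} becomes
\[
\int_{\R^d}\nu\,(\oL+\Lambda)u=\Pi(u(q+\eps p))+O(\eps^{1+\alpha}).
\]
By H\"older's inequality and~\eqref{eq:outside}, the integral over $\R^d\setminus\cO$ is $O(\eps^{2-1/r})$, and $2-1/r\ge1+\alpha$. Finally, $u(q+\eps p)=u(q)+\eps p\cdot\nabla u(q)+O(|\eps p|^{1+\alpha})$.
\end{proof}

\begin{lemma}[First rates]\label{lem:rate}
We have $|\Lambda-\ol|+\|\nu-\opsi\|_{\mathrm{L}^1(\R^d)}\le C\eps$.
\end{lemma}

\begin{proof}
If $u$ vanishes on $\partial\cO$, Lemma~\ref{lem:int} shows that $\int_\cO\nu(\oL+\Lambda)u=O(\eps\|u\|_{W^{2,r}})$. For $u=\ophi$, this reads $(\Lambda-\ol)\int_\cO\nu\ophi=O(\eps)$. The extension of $\ophi$ by zero is Lipschitz, so $\int_\cO\nu\ophi=\mu(\ophi)+O(\eps)$, which tends to $1$ by~\eqref{eq:Ramil}. Hence $\Lambda-\ol=O(\eps)$.

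Taking next $u=u_g$ from~\eqref{eq:poisson}, we get $\int_\cO\nu\,(g-\omu(g))=O(\eps\|g\|_\infty)$ for all $g\in\mathrm{L}^\infty(\cO)$. Since $\int_\cO\nu=1-O(\eps^2)$ by~\eqref{eq:outside}, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
\textbf{Step 1: the velocity.} We have $1\notin\cH_0$, since otherwise Lemma~\ref{lem:layer} would give $\Lambda=\Pi(1)=O(\eps)$. By Proposition~\ref{prop:half}, there is thus a unique continuous linear form $\kappa$ on $\cH$ such that $w-\kappa(w)\in\cH_0$ for all $w$. It depends only on $\cH_0$, and satisfies $\kappa(1)=1$ and $\kappa(v)=\ell$. Lemma~\ref{lem:layer} with $g=1$ gives
\[
|\Lambda^{-1}\Pi(w(v))-\kappa(w)|\le C\eps\|w\|_\cH .
\]
So $\kappa$ is nonnegative, and by the Riesz theorem it is a probability measure with a density. The total variation bound follows from $\|w\|_\cH\le\|w\|_\infty$.

Now let $\|g\|_{\cC^\alpha}\le1$. Applying Lemma~\ref{lem:layer} to $g_\eps$ and~\eqref{eq:flux} to $g-g_\eps$, both with $w-\kappa(w)$, we obtain
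\begin{equation}\label{eq:factor}
|\Pi(gw)-\kappa(w)\Pi(g)|\le C\eps^\alpha\|w\|_\cH .
\end{equation}

\noindent\textbf{Step 2: the position.} Let $u$ solve $\oL u=0$ in $\cO$ with $u=g_\eps$ on $\partial\cO$. We combine~\eqref{eq:moll} with the maximum principle, the global $\cC^{1,1-\alpha}$ estimate~\cite[Theorem 8.33]{GT} and the $W^{2,r}$ estimate. These give, respectively,
\[
\|u\|_\infty\le C,\qquad\|\nabla u\|_\infty\le C\|g_\eps\|_{\cC^{2-\alpha}}\le C\eps^{2\alpha-2},\qquad\|u\|_{W^{2,r}}\le C\eps^{\alpha-2}.
\]
By Lemma~\ref{lem:int}, Lemma~\ref{lem:rate} and~\eqref{eq:greenOL},
\[
\Pi(g_\eps)=\Lambda\int_\cO\nu u+O(\eps^{2\alpha-1})=\ol\int_\cO\opsi u+O(\eps^{2\alpha-1})=\ol\,\oom(g_\eps)+O(\eps^{2\alpha-1}).
\]
Replacing $g_\eps$ by $g$ costs $O(\eps^\alpha)$. Together with~\eqref{eq:factor} and $\Lambda=\ol+O(\eps)$, this proves~\eqref{eq:exit}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

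We first expand $\Lambda$ and $\nu$ by duality. We then recover $\psi$ from $\nu$ by running the process for a time which is long enough to renew the velocity, but short enough for the killing to be negligible. Since $\alpha<1$ is arbitrary, it suffices to obtain remainders $O(\eps^{2\alpha})$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the exit rate.} If $u\in W^{2,r}(\cO)$ vanishes on $\partial\cO$, then $p\cdot\nabla u=v\,\partial_nu$ on $\partial D$. We apply Lemma~\ref{lem:int}, then Theorem~\ref{thm:exit} with $g=\partial_nu$ and $w(v)=v$. This gives
\begin{equation}\label{eq:key}
\int_\cO\nu\,(\oL+\Lambda)u=-\eps\ell\int_{\partial\cO}\partial_nu\,\partial_n\opsi\dd\sigma+O(\eps^{2\alpha}\|u\|_{W^{2,r}}).
\end{equation}
Take $u=\ophi$. Since $\int_\cO\nu\ophi=1+O(\eps)$ by Lemma~\ref{lem:rate}, we obtain $\Lambda=\ol+\eps\lambda_1+O(\eps^{2\alpha})$.

\smallskip\noindent\textbf{Step 2: the law of $y$.} Let $\|g\|_\infty\le1$ and take $u=u_g$ in~\eqref{eq:key}. By Step 1 and Lemma~\ref{lem:rate},
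\[
\int_\cO\nu\,(g-\omu(g))=\eps\Big[-\lambda_1\int_\cO\opsi u_g-\ell\int_{\partial\cO}\partial_nu_g\,\partial_n\opsi\dd\sigma\Big]+O(\eps^{2\alpha}).
\]
By~\eqref{eq:psi1} and Green's formula, the bracket equals $\int_\cO\psi_1(\oL+\ol)u_g=\int_\cO\psi_1g$. Taking the supremum over $g$ and using~\eqref{eq:outside}, we get
\begin{equation}\label{eq:nu}
\|\nu-\opsi-\eps\psi_1\|_{\mathrm{L}^1(\R^d)}\le C\eps^{2\alpha}.
\end{equation}

\noindent\textbf{Step 3: from $\nu$ to $\psi$.} Set $T=2\log(1/\eps)$ and $t=\eps^2T$. In this step, $(q_s,p_s)$ is the process with generator $L$, started from $\mu$ and not killed. With $y_s=q_s+\eps p_s$, it satisfies
\[
\mathrm{d}y_s=F(q_s)\dd s+\sqrt2\dd B_s,\qquad\mathrm{d}p_s=-\eps^{-2}p_s\dd s+\eps^{-1}\dd y_s .
\]
Its law at time $t$ dominates $\e^{-\Lambda t}\mu$, and is therefore within $2\Lambda t$ of $\mu$ in total variation.

Let $(\tilde q_s,\tilde p_s)$ have the same initial condition, but the frozen force $F_0:=F(y_0)$. Duhamel's formula gives $\E|p_s|^2\le C$. Since $q_s-y_0=y_s-y_0-\eps p_s$, we have $\E|q_s-y_0|^2\le Ct$ for $s\le t$. By Girsanov's theorem, the relative entropy of the law of $(q,p)$ with respect to that of $(\tilde q,\tilde p)$ on $[0,t]$ is
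\[
\frac14\,\E\int_0^t|F(q_s)-F(y_0)|^2\dd s\le Ct^2 .
\]
By Pinsker's inequality, the law of $(\tilde q_t,\tilde p_t)$ is within $Ct$ of $\mu$ in total variation.

Write $\tilde q_t=y_0+\eps\xi$. For a Brownian motion $\tilde B$ independent of $(q_0,p_0)$,
\[
\tilde p_t=\e^{-T}p_0+\eps(1-\e^{-T})F_0+\sqrt2\int_0^T\e^{s-T}\dd\tilde B_s,\qquad\xi=\eps TF_0+\sqrt2\tilde B_T-\tilde p_t .
\]
Recall that $\e^{-T}=\eps^2$. Given $(q_0,p_0)$, the couple $(\xi,\tilde p_t)$ is thus Gaussian, with covariance $\Sigma+O(\eps^2)$ and mean $b+O(\eps^2(1+|p_0|))$, where
\[
\Sigma=\begin{pmatrix}(2T-3)I_d&I_d\\I_d&I_d\end{pmatrix},\qquad b=\eps\begin{pmatrix}(T-1)F_0\\F_0\end{pmatrix}=\frac\eps2\,\Sigma\begin{pmatrix}F_0\\F_0\end{pmatrix}.
\]
Since $\Sigma\ge\frac12I_{2d}$, this conditional law is within $C\eps^2(1+|p_0|)$ of $\mathcal{N}(b,\Sigma)$ in total variation. Let $\mathcal{G}$ be the density of $\mathcal{N}(0,\Sigma)$. The density of $\mathcal{N}(b,\Sigma)$ is
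\[
\exp\Big(\frac\eps2F_0\cdot(\xi+p)-\frac{\eps^2T}4|F_0|^2\Big)\mathcal{G}(\xi,p)=\Big(1+\frac\eps2F_0\cdot(\xi+p)\Big)\mathcal{G}(\xi,p)+O_{\mathrm{L}^1}(\eps^2T),
\]
because $\xi+p$ has covariance $2TI_d$ under $\mathcal{G}$. Averaging over $(q_0,p_0)$, we find that in $\mathrm{L}^1(\R^{2d})$,
\begin{equation}\label{eq:recon}
\psi(q,p)=\int_{\R^d}\Big[\nu(q-\eps\xi)+\frac\eps2(\nu F)(q-\eps\xi)\cdot(\xi+p)\Big]\mathcal{G}(\xi,p)\dd\xi+O(\eps^2T).
\end{equation}

\noindent\textbf{Step 4: conclusion.} The integral in~\eqref{eq:recon} is a linear function of $\nu$, bounded from $\mathrm{L}^1$ to $\mathrm{L}^1$ uniformly in $\eps$. By~\eqref{eq:nu}, we may replace $\nu$ by $\opsi+\eps\psi_1$ at a cost $O(\eps^{2\alpha})$.

The extension of $\opsi$ by zero lies in $W^{1,1}(\R^d)$, and those of $\nabla\opsi$, $F\opsi$ and $\psi_1$ have bounded variation on $\R^d$. A translation by $h$ therefore changes these three functions by $O(|h|)$ in $\mathrm{L}^1$, and $\|\opsi(\cdot-h)-\opsi+h\cdot\nabla\opsi\|_{\mathrm{L}^1}\le C|h|^2$. The second moments of $\mathcal{G}$ are $O(T)$, so in $\mathrm{L}^1(\R^{2d})$,
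\[
\psi(q,p)=\int_{\R^d}\Big[\opsi(q)+\eps\psi_1(q)-\eps\xi\cdot\nabla\opsi(q)+\frac\eps2\opsi(q)F(q)\cdot(\xi+p)\Big]\mathcal{G}(\xi,p)\dd\xi+O(\eps^{2\alpha}).
\]
Finally, $\int\mathcal{G}\dd\xi=M(p)$ and $\int\xi\,\mathcal{G}\dd\xi=pM(p)$. The integral is thus equal to $\opsi M+\eps\Psi_1$.
\end{proof}

\subsection{Proofs of the technical results}\label{sec:tech}

It remains to prove Propositions~\ref{prop:bound} and~\ref{prop:half}. Neither proof uses the results of Sections~\ref{sec:pfexit} and~\ref{sec:pfmain}.

\subsubsection{Proof of Proposition~\ref{prop:bound}}

\begin{proof}
\textbf{Step 1: Gaussian decay.} Apply item 3 of Theorem~\ref{thm:Lang} with $a=7/8$. The Gaussian density $\widehat{\mathrm{p}}^{(a)}_\gamma((q,p),\cdot)$ has mean
\[
(\hat q,\hat p)=\big(q+\eps(1-\e^{-\gamma^2})p,\ \e^{-\gamma^2}p\big).
\]
Its covariance does not depend on $(q,p)$ and tends to $a^{-1}\mathrm{diag}(2I_d,I_d)$. Since $3/7<a/2$, for large $\gamma$,
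\[
\mathrm{p}^D_\gamma((q,p),(q',p'))\le C\exp\Big(-\frac3{14}|q'-\hat q|^2-\frac37|p'-\hat p|^2\Big).
\]
For $q,q'\in\cO$ we have $|\hat p|=o(1)|\hat q-q|\le o(1)(\mathrm{diam}\,\cO+|q'-\hat q|)$, where $o(1)$ depends only on $\gamma$. Also $\frac25|p'|^2\le\frac37|p'-\hat p|^2+6|\hat p|^2$. The right-hand side above is therefore at most $C\e^{-2|p'|^2/5}$. Since $\psi=\e^\Lambda\int_D\psi(x)\mathrm{p}^D_\gamma(x,\cdot)\dd x$, we obtain
\begin{equation}\label{eq:gauss}
\psi(q,p)\le C\e^{-2|p|^2/5}.
\end{equation}
It now suffices to prove the proposition on a strip $\{\delta\le\delta_0\}$, with $\delta_0$ independent of $\eps$.

Set $h=\psi/M$ and $V(p)=\e^{|p|^2/8}$. We must show that $h\le C(\delta+\eps)V$. The function $h$ solves $\cA h=0$, where
\[
\cA:=\eps^{-2}\mathcal{R}-\eps^{-1}\mathcal{B}+\Lambda,\qquad\mathcal{B}:=p\cdot\nabla_q+F\cdot\nabla_p-F\cdot p .
\]
We construct a positive supersolution. All the constants below are chosen first, and $\eps$ is then taken small.

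\smallskip\noindent\textbf{Step 2: the main part of the barrier.} For constants $A,K>0$, let $\delta_0=\min(\delta_*,1/(4A))$. On $\{\delta\le\delta_0\}$, define
\[
\theta=\delta-A\delta^2+K\eps,\qquad j=\theta F-\nabla\theta .
\]
When $K\eps\le1$, the quantities $\theta$, $\nabla\theta$, $j$ and $\nabla^2\theta+2A\,n\otimes n$ are bounded independently of $A$ and $K$. We have
\[
\mathcal{B}\theta=\mathcal{R}(p\cdot j)=-p\cdot j,\qquad\mathcal{R}(v^2)=2-2v^2,\qquad\mathcal{R}V=\Big(\frac d4-\frac3{16}|p|^2\Big)V .
\]
Hence there are $C_0,C_1>0$, independent of $A$ and $K$, such that for small $\eps$,
\begin{align*}
\cA(\theta+\eps p\cdot j)&=-\mathcal{B}(p\cdot j)+\Lambda(\theta+\eps p\cdot j)\le-2Av^2+C_0(1+|p|^2),\\
\cA(-A\eps^2v^2)&\le-2A+2Av^2+V,\\
\cA(\eps^2V)&\le C_1-\tfrac18(1+|p|^2)V .
\end{align*}
We fix $C_2=8(C_0+1)$ and $A=C_1C_2$. Then
\[
H_0:=\theta+\eps p\cdot j+\eps^2(C_2V-Av^2)\qquad\text{satisfies}\qquad\cA H_0\le-A .
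\]

\noindent\textbf{Step 3: two layers.} To control large velocities at both ends of the strip, we introduce
\[
Y_\mp=E_\mp\,(V-R\,\e^{\mp v}),\qquad E_-=\e^{-\delta/\eps},\qquad E_+=\e^{(\delta-\delta_0)/\eps}.
\]
Since $(\mathcal{R}\mp v)\e^{\mp v}=\e^{\mp v}$,
\[
\eps^2\cA Y_\mp=E_\mp\Big[\Big(\frac d4-\frac3{16}|p|^2\mp v\Big)V-R\,\e^{\mp v}+O\big(\eps(1+R)(1+|p|^2)V\big)\Big].
\]
The first term in the bracket is below $-\frac18(1+|p|^2)V$ outside a fixed ball in $p$. We fix $R$ so large that the sum of the first two terms satisfies this bound everywhere. Then $\cA Y_\mp\le0$ for small $\eps$.

Let $C_3>0$ be such that $V-R\,\e^{\mp v}\ge V/2-C_3$. Set $c=\delta_0/(8C_3)$ and
\[
H:=H_0+\eps Y_-+cY_+,\qquad\text{so that}\qquad\cA H\le-A .
\]
To bound $H$ from below, we use
\[
\theta\ge\frac{3\delta}4+K\eps,\qquad cC_3E_+\le\frac\delta4+\eps,\qquad\frac\delta2+\frac\eps2E_-V\ge\frac{\eps|p|^2}{16},\qquad C_2V-Av^2\ge V-C .
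\]
The second inequality is checked separately for $\delta\ge\delta_0/2$ and $\delta<\delta_0/2$. The third is $\e^x\ge x$ at $x=\log V-\delta/\eps$. It follows that
\[
H\ge\eps\Big(K-C-C|p|+\frac{|p|^2}{16}\Big)+\Big(\eps^2+\frac c2E_+\Big)V,
\]
with $C$ independent of $K$. We fix $K$ so that the first term is nonnegative. Using once more $E_+\le C(\delta+\eps)$, we conclude that
\begin{equation}\label{eq:H}
\Big(\eps^2+\frac c2E_+\Big)V\le H\le C(\delta+\eps)V .
\end{equation}

\noindent\textbf{Step 4: comparison.} The function $u=h/H\ge0$ is continuous on $\{0\le\delta\le\delta_0\}\times\R^d$. By~\eqref{eq:gauss} and~\eqref{eq:H}, it tends to $0$ as $|p|\to\infty$, uniformly in $q$, and it is bounded on $\{\delta=\delta_0\}$ uniformly in $\eps$. In view of~\eqref{eq:H}, it is enough to show that $u$ attains its maximum on $\{\delta=\delta_0\}$.

Suppose that it does not. For small $\rho>0$, let $x_\rho$ maximize $u-\rho/\delta$ on $\{0<\delta\le\delta_0\}\times\R^d$. Along a sequence $\rho\to0$, the points $x_\rho$ converge to a maximum point $x_*$ of $u$, so they are eventually interior. At $x_\rho$ we then have $\nabla_pu=0$, $\Delta_pu\le0$ and $\nabla_qu=\rho\delta^{-2}n$. The equation $\cA(uH)=0$ gives
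\[
\frac{\rho\,v}{\eps\delta^2}\le\frac{u\,\cA H}{H}\le-\frac{Au}{H}\qquad\text{at }x_\rho .
\]
The right-hand side has a negative limit. If $\delta(x_*)>0$, the left-hand side tends to $0$. If $\delta(x_*)=0$, then $v(x_*)>0$, because $\psi$ vanishes on $\partial D\cap\{v\le0\}$; the left-hand side is then eventually positive. Both cases are contradictory.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:half}}

The idea of dividing by an entire function with zeros at the points $\sqrt k$ comes from the half-range analysis of~\cite{MW,HDL}. We obtain the required growth estimates from an interlacing property.

\begin{proof}
\textbf{Step 1: an entire family of solutions.} For $a,x\in\mathbb{C}$, the Hermite function
\[
\He_a(x)=\frac1{\sqrt{2\pi}}\int_\R(c+i\xi)^a\,\e^{(c+i\xi-x)^2/2}\dd\xi
\]
does not depend on $c>0$. It solves $\He_a''-x\He_a'+a\He_a=0$, and it is the Hermite polynomial when $a=0,1,2,\dots$ For $s\in\mathbb{C}$, set
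\[
U_s(v)=\e^{sv}\He_{s^2}(v-2s),\qquad\Theta(s)=U_s(0).
\]
Then $-(mU_s')'=s\,v\,mU_s$ and $U_{\sqrt k}=f_k$. Moreover $U_0=1$ and $\partial_sU_s(v)|_{s=0}=v$, because $\He_0=1$. For $v\ge0$, the choice $c=1+v$ gives
\[
U_s(v)=\e^{sv+(1+2s)^2/2}\int_\R(1+v+i\xi)^{s^2}\e^{i(1+2s)\xi}m(\xi)\dd\xi .
\]
By dominated convergence, $U_s(v)\sim\e^{sv}v^{s^2}$ as $v\to\infty$, so $U_s\not\equiv0$. The modulus of $(1+v+i\xi)^{s^2}$ is at most $\big(\e^{\pi/2}(1+v)(1+|\xi|)\big)^{|s|^2}$, which yields
\[
|U_s(v)|+|U_s'(v)|\le\exp\Big(C(1+|s|^2)\log(2+|s|)+\frac{v^2}{16}\Big).
\]
Thus $\Theta$, and $s\mapsto U_s$ with values in the complexification of $\cH$, are entire of order at most $2$.

\smallskip\noindent\textbf{Step 2: the zeros of $\Theta$.} Consider the form $\int_0^\infty(w')^2m$ on $\{w\in H^1((0,\infty),m):w(0)=0\}$. It controls $\int_0^\infty w^2m$, by the Gaussian Poincar\'e inequality for odd functions. It then controls $\int_0^\infty v^2w^2m=\int_0^\infty(w^2+2vww')m$. Its domain is therefore compactly embedded in $\cH$.

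The associated self-adjoint operator $\cT w=-(mw')'/(vm)$ on $\cH$ has simple eigenvalues $0<s_1<s_2<\cdots$, and its eigenfunctions $w_j$ form a basis of $\cH$. Integrating their equation gives $s_j\langle w_j,1\rangle_\cH=m(0)w_j'(0)\ne0$.

We have $(\cT-s)(U_s-\Theta(s))=s\,\Theta(s)$. Hence, for $s\notin\{s_j\}$,
\begin{equation}\label{eq:res}
U_s=\Theta(s)\,\cT(\cT-s)^{-1}1 .
\end{equation}
The function $s\mapsto\cT(\cT-s)^{-1}1$ has a simple pole at each $s_j$, whereas $s\mapsto U_s$ is entire and never zero. So the zeros of $\Theta$ are exactly the $s_j$, they are simple, and $U_{s_j}$ is a nonzero multiple of $w_j$. We claim that
\begin{equation}\label{eq:inter}
\sqrt{k-1}<s_k<\sqrt k,\qquad k\ge1 .
\end{equation}
The zeros of $\He_k$ lie in $(-2\sqrt k,2\sqrt k)$, so $\Theta(\sqrt k)=\He_k(-2\sqrt k)$ has the sign $(-1)^k$. As $\Theta(0)=1$, each interval $(\sqrt{k-1},\sqrt k)$ contains some $s_j$.

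Conversely, let $s>s_j$ and let $(v_0,v_1)\subset(0,\infty)$ be a nodal interval of $U_{s_j}$, possibly with $v_1=\infty$. Then
\[
(s-s_j)\int_{v_0}^{v_1}U_{s_j}U_s\,v\,m\dd v=\Big[m\,U_{s_j}'U_s\Big]_{v_0}^{v_1}.
\]
If both functions were positive on $(v_0,v_1)$, the left-hand side would be positive and the right-hand side nonpositive. The other signs are excluded in the same way, so $U_s$ vanishes in every nodal interval of $U_{s_j}$. By induction, $U_{s_j}$ has at least $j$ nodal intervals. Since $f_k$ has only $k$ zeros, $s_j<\sqrt k$ forces $j\le k$. This proves~\eqref{eq:inter}.

\smallskip\noindent\textbf{Step 3: factorization.} By~\eqref{eq:inter}, the series $\sum(s_k^{-1}-k^{-1/2})$ and $\sum(s_k^{-2}-k^{-1})$ converge. Define
\[
P(s)=\prod_{k\ge1}\frac{1-s/\sqrt k}{1-s/s_k},\qquad\Xi(s)=\Theta(s)P(s).
\]
Hadamard's factorization of $\Theta$ shows that, for some real constants $c_1,c_2$,
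\begin{equation}\label{eq:Xi}
\Xi(s)=\e^{c_1s+c_2s^2}\prod_{k\ge1}\Big(1-\frac s{\sqrt k}\Big)\e^{s/\sqrt k+s^2/(2k)} .
\end{equation}
For $s\notin[0,\infty)$, we have $\log P(s)=\sum_k\int_{s_k}^{\sqrt k}\frac{s\dd x}{x(x-s)}$, and the intervals of integration are disjoint subsets of $[s_1,\infty)$. Therefore
\begin{equation}\label{eq:P}
|\log P(s)|\le C\log\Big(1+\frac{|s|}{s_1}\Big)\ \text{ if }|\arg s|\ge\frac\pi8,\qquad\frac1{1+t/s_1}\le P(-t)\le1\ \text{ if }t>0 .
\end{equation}

Let $w\in\cH_0^\perp$ be real. The function $\Phi(s)=\Xi(s)^{-1}\int_0^\infty U_s\,w\,v\,m\dd v$ is entire, since the integral vanishes at every $\sqrt k$. Being an entire quotient of functions of order at most $2$, it has order at most $2$. By~\eqref{eq:res},
\[
\Phi(s)=\frac{\langle\cT(\cT-s)^{-1}1,w\rangle_\cH}{P(s)} .
\]
By the spectral theorem, the numerator is bounded on $\{|\arg s|\ge\pi/8\}$ and tends to $0$ as $s\to-\infty$. By~\eqref{eq:P}, $\Phi$ has polynomial growth on this set, and $\Phi(-t)=o(t)$. The Phragm\'en--Lindel\"of principle extends the polynomial bound to the remaining sector, whose opening is less than $\pi/2$. So $\Phi$ is a polynomial, and then a constant:
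\begin{equation}\label{eq:transform}
\langle U_s,w\rangle_\cH=\langle1,w\rangle_\cH\,\Xi(s),\qquad s\in\mathbb{C}.
\end{equation}
If moreover $w\perp1$, then $w$ is orthogonal to the basis $(U_{s_j})_j$, so $w=0$. Hence $\cH=\cH_0+\R1$. Differentiating~\eqref{eq:transform} at $s=0$ gives $\langle v-c_1,w\rangle_\cH=0$ for all $w\in\cH_0^\perp$, that is, $v-c_1\in\cH_0$.

\smallskip\noindent\textbf{Step 4: the value of $c_1$.} We evaluate $\log\Xi(-t)$ for large $t$ in two ways. First, $\Theta(-\sqrt k)=\He_k(2\sqrt k)$. The Plancherel--Rotach formula at the edge~\cite[Theorem 8.22.9(c)]{Sze} states that $\He_k(2\sqrt k)\sim c\,\e^k\sqrt{k!}\,k^{-1/12}$ for some $c>0$. By Stirling's formula and~\eqref{eq:P},
\begin{equation}\label{eq:first}
\log\Xi(-t)=t^2\log t+\frac{t^2}2+O(\log t)\qquad\text{along }t=\sqrt k\to\infty .
\end{equation}

Second, by monotonicity, $\sum_{k\le N}\log(1+t/\sqrt k)$ differs by $O(\log t)$, uniformly in $N$, from
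\begin{align*}
\int_0^N\log\Big(1+\frac t{\sqrt x}\Big)\dd x&=N\log\Big(1+\frac t{\sqrt N}\Big)+t\sqrt N-t^2\log\Big(1+\frac{\sqrt N}t\Big)\\
&=2t\sqrt N-\frac{t^2}2\log N+t^2\log t-\frac{t^2}2+o_{N\to\infty}(1).
\end{align*}
We also have $\sum_{k\le N}k^{-1/2}=2\sqrt N+\zeta(1/2)+o(1)$, and $\sum_{k\le N}k^{-1}-\log N$ converges. Letting $N\to\infty$ in the partial products of~\eqref{eq:Xi}, we find a constant $c_3$ such that
\[
\log\Xi(-t)=t^2\log t+c_3t^2-\big(c_1+\zeta(1/2)\big)t+O(\log t).
\]
Comparison with~\eqref{eq:first} gives $c_3=1/2$, and then $c_1=-\zeta(1/2)=\ell$.
\end{proof}

\end{document}
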